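\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{When do the formal and b-nil lifting properties agree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a fiberwise Frobenius criterion for an arbitrary ring map to be b-nil formally unramified. It extends a theorem of Carvajal-Rojas, Datta, Olander and St\"abler from $\Fp$-algebras to all rings, and it shows that a formally unramified map with Noetherian target is always b-nil formally unramified. We also characterize b-nil formally smooth maps. As a result, each of the three formal lifting properties agrees with its b-nil version for every map of Noetherian rings. Finally, we construct a discrete valuation ring that is formally unramified over a field and whose relative Frobenius is an epimorphism but is not finite. This disproves statements of Fogarty and of Tyc.
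\end{abstract}

\maketitle

\section{Introduction}

Formally unramified, smooth and \'etale ring maps are defined by lifting homomorphisms along nilpotent ideals. In characteristic $p>0$, the ideals that Frobenius detects are instead those killed by a Frobenius power, and these need not be nilpotent unless they are finitely generated. Berthelot \cite[IV, D\'efinition 1.5.1]{Ber} considered lifting along all nil ideals of bounded index, a condition that makes sense in any characteristic. Following Datta and Olander \cite{DO}, we call the resulting classes of maps b-nil formally unramified, smooth and \'etale. The test rings are arbitrary, so even for a map of Noetherian rings it is not clear that these classes are the classical ones.

Let $\varphi\colon R\to S$ be a map of $\Fp$-algebras with relative Frobenius $F_\varphi\colon S^{(p)}\to S$. Datta and Olander showed that $\varphi$ is b-nil formally \'etale exactly when $F_\varphi$ is bijective. The main theorem of Carvajal-Rojas, Datta, Olander and St\"abler \cite[Theorem 1.1]{CDOS} says that $\varphi$ is b-nil formally unramified exactly when $F_\varphi$ is an epimorphism. They also prove that a formally unramified map has this property if $F_\varphi$ is finite, or if both $S$ and the image $R[S^p]$ of $F_\varphi$ are Noetherian. The second case builds on \cite[Proposition 57]{And} and \cite[Theorem 4.1]{CS}. It does not cover all maps of Noetherian rings, because $R[S^p]$ can fail to be Noetherian when $R$ and $S$ are \cite[Section 5]{CDOS}. Our first result strengthens their main theorem in two ways. It applies to all ring maps, and it requires Frobenius to be an epimorphism only on the fibers of $S$ over a Noetherian ring, which may be chosen freely.

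\begin{theorem}[Theorem \ref{thm:unramified}]\label{intro:unramified}
Let $\varphi\colon R\to S$ and $N\to S$ be ring maps, with $N$ Noetherian. The following are equivalent:
\begin{enumerate}
\item $\varphi$ is b-nil formally unramified.
\item $\varphi$ is formally unramified and, for each $\frp\in\Spec(N)$ with $\kappa(\frp)$ of characteristic $p>0$, the relative Frobenius of $R/pR\to S\otimes_N\kappa(\frp)$ is an epimorphism.
\end{enumerate}
\end{theorem}

No relation between $N$ and $R$ is assumed. The case $N=\Fp$ is the theorem of \cite{CDOS}, which we use in the proof. The choice $N=\mathbf{Z}$ characterizes all b-nil formally unramified ring maps. If $S$ is Noetherian we may take $N=S$, and then the Frobenius condition holds automatically.

Our second result treats smoothness. Call $F_\varphi$ \emph{ind-standard} if it presents $S$ as a filtered colimit of algebras $S^{(p)}[Z_1,\dots,Z_n]/(Z_i^p-1\otimes s_i)$, where $Z_i$ maps to $s_i\in S$.

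\begin{theorem}[Theorem \ref{thm:smooth} and Corollary \ref{cor:smooth}]\label{intro:smooth}
A map $\varphi\colon R\to S$ of $\Fp$-algebras is b-nil formally smooth if and only if $\Omega_{S/R}$ is projective and $F_\varphi$ is ind-standard. An arbitrary ring map is b-nil formally smooth if and only if it is formally smooth and its reduction modulo each prime number has ind-standard relative Frobenius.
\end{theorem}

The criterion of \cite[Theorem 1.4]{DO} asks for a section, defined on all of $S$, of a certain surjection onto $S$. The content of Theorem \ref{intro:smooth} is that, when $\Omega_{S/R}$ is projective, it suffices to solve finitely many of the equations for such a section at a time. Together, the two theorems settle the Noetherian case.

\begin{theorem}[Theorem \ref{thm:noetherian}]\label{intro:noetherian}
A map of Noetherian rings is formally unramified (resp.\ smooth, resp.\ \'etale) if and only if it is b-nil formally unramified (resp.\ smooth, resp.\ \'etale). In the unramified case only the target needs to be Noetherian. In particular, a map of $\Fp$-algebras with Noetherian target is formally unramified if and only if its relative Frobenius is an epimorphism.
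\end{theorem}

For $\Fp$-algebras, the \'etale case is \cite[Theorem 1.7]{DO}; see also \cite{CS}. The smooth case was known for $\Fp$-algebras when $F_\varphi$ is finitely presented \cite[Theorem 1.5]{DO}, and it follows from \cite{DO} and \cite[Theorem 11.5]{MP} when $\Omega_{S/R}$ has a basis of exact forms. A free module of differentials need not have such a basis, and in infinite rank Nakayama's lemma does not provide one locally. Our argument works with an arbitrary basis.

In the previously known cases of the last assertion of Theorem \ref{intro:noetherian}, the relative Frobenius is surjective. Two published statements would make it surjective in general. For Noetherian $S$, Fogarty \cite[Proposition 1]{Fog} asserted that $S$ is finite over $R[S^p]$ whenever $\Omega_{S/R}$ is finitely generated, and Tyc \cite[Theorem 1]{Tyc} asserted that every differential basis of $S$ over $R$ is a $p$-basis. Their proofs are known to be flawed (see the discussion in \cite{CS}), and Ma and Polstra proved both statements under the added hypothesis that $R[S^p]$ is Noetherian \cite[Chapter 11]{MP}. We show that the original statements are false. We know of no earlier counterexample.

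\begin{theorem}[Theorem \ref{thm:dvr}]\label{intro:dvr}
For every prime $p$ there are an excellent discrete valuation ring $S$ of characteristic $p$ and a subfield $K\subset S$ such that $\Omega_{S/K}=0$, and $F_{S/K}$ is an epimorphism that is neither surjective nor finite.
\end{theorem}

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:nil} contains some general facts on nil ideals. Theorems \ref{intro:unramified} and \ref{intro:smooth} are proved in Sections \ref{sec:unramified} and \ref{sec:smooth}, and they are applied to Noetherian rings in Section \ref{sec:noetherian}. Section \ref{sec:dvr} proves Theorem \ref{intro:dvr}. Section \ref{sec:free} shows that projectivity of $\Omega_{S/R}$ in Theorem \ref{intro:smooth} cannot be replaced by projectivity of Frobenius.

\section{Preliminaries}\label{sec:prelim}

Rings are commutative with identity and carry the discrete topology. For an ideal $I$ and $m\geq1$, let $I^{[m]}$ be the ideal generated by $\{x^m: x\in I\}$. We call $I$ \emph{b-nil} if $I^{[m]}=0$ for some $m$. A ring map $R\to S$ is \emph{b-nil formally unramified} (resp.\ \emph{smooth}, resp.\ \emph{\'etale}) if
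\[
\operatorname{Hom}_{R\text{-alg}}(S,A)\longrightarrow\operatorname{Hom}_{R\text{-alg}}(S,A/I)
\]
is injective (resp.\ surjective, resp.\ bijective) for every $R$-algebra $A$ and every b-nil ideal $I\subset A$. These properties imply their classical counterparts and are stable under composition and base change. For $\Fp$-algebras, the filtration of $I$ by the ideals $I^{[p^e]}$ shows that it is enough to test ideals with $I^{[p]}=0$.

For a map $\varphi\colon R\to S$ of $\Fp$-algebras we put $S^{(p)}=F_*R\otimes_RS$, an $R$-algebra through $r\mapsto r\otimes1$. The \emph{relative Frobenius} $F_\varphi=F_{S/R}\colon S^{(p)}\to S$ sends $r\otimes s$ to $rs^p$. Its image is written $R[S^p]$.

\begin{theorem}[{\cite[Theorem 1.1]{CDOS}}]\label{thm:CDOS}
A map of $\Fp$-algebras is b-nil formally unramified exactly when its relative Frobenius is an epimorphism of rings.
\end{theorem}

A ring map $R\to S$ is \emph{ind-smooth} if $S$ is a filtered colimit of smooth $R$-algebras.

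\begin{theorem}\label{thm:quoted}
Let $\varphi\colon R\to S$ be a ring map.
\begin{enumerate}
\item If $\varphi$ is formally smooth, then $\Omega_{S/R}$ is projective. The converse holds if $\varphi$ is ind-smooth.
\item If $\varphi$ is formally smooth and $R$ and $S$ are Noetherian, then $\varphi$ is ind-smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
Formal smoothness means that $\Omega_{S/R}$ is projective and $H_1(L_{S/R})=0$ \cite[Tag 031J]{Stacks}, and $H_1(L_{-/R})$ commutes with filtered colimits. This gives (a). In (b), $\varphi$ is regular by Grothendieck's theorem \cite[$0_{\mathrm{IV}}$, 19.6.5 and 19.7.1]{EGA}, hence ind-smooth by Popescu's theorem \cite[Tag 07GC]{Stacks}.
\end{proof}

\section{Nil Ideals of Bounded Index}\label{sec:nil}

We start with a classical observation, which allows us to pass from arbitrary rings to rings of prime characteristic.

\begin{lemma}\label{lem:polarization}
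If $I^{[m]}=0$, then $m!\,I^m=0$. In particular, a b-nil ideal of a $\mathbf{Q}$-algebra is nilpotent.
\end{lemma}

\begin{proof}
Use the identity $m!\,x_1\cdots x_m=\sum_{\Gamma\subset\{1,\dots,m\}}(-1)^{m-|\Gamma|}\bigl(\sum_{i\in\Gamma}x_i\bigr)^m$.
\end{proof}

\begin{proposition}\label{prop:mod-p}
A ring map $R\to S$ is b-nil formally smooth if and only if it is formally smooth and $R/pR\to S/pS$ is b-nil formally smooth for every prime number $p$.
\end{proposition}

\begin{proof}
Necessity follows by base change. Conversely, let $f\colon S\to A/I$ be an $R$-algebra map with $I^{[m]}=0$. By formal smoothness $f$ lifts to $A/I^m$. Write $m!=p_1\cdots p_l$ as a product of primes. By Lemma \ref{lem:polarization} we have a chain
\[
I^m\supset p_1I^m\supset p_1p_2I^m\supset\dots\supset p_1\cdots p_lI^m=0.
\]
Lifting one step at a time, we may assume that $pI=0$ for a prime $p$. Then $(I\cap pA)^2=0$, so by formal smoothness we may replace $A$ by $A/(I\cap pA)$. Now
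\[
A=A/I\times_{A/(I+pA)}A/pA.
\]
The map $S/pS\to A/(I+pA)$ induced by $f$ lifts to $A/pA$ by hypothesis. This lift and $f$ together define the required map $S\to A$.
\end{proof}

The next lemma will replace Nakayama's lemma for an ideal that is not known to be finitely generated. It rests on the fact that a torsion module tensored with a divisible module is zero. For related results on epimorphisms under Noetherian hypotheses, see Ferrand \cite{Fer}.

\begin{lemma}\label{lem:idempotent}
Let $N$ be a Noetherian ring, $P$ an $N$-algebra and $J\subset P$ an ideal with $J=J^2$. If $J\otimes_N\kappa(\frp)=0$ for all $\frp\in\Spec(N)$, then $J=0$.
\end{lemma}

\begin{proof}
Otherwise, choose a prime $\frp$ of $N$ of least height with $J_\frp\neq0$. Let $x\in J_\frp$. The module $N_\frp x$ is supported at the maximal ideal of $N_\frp$, so $\frp^nx=0$ for some $n$. The hypothesis gives $J_\frp=\frp J_\frp=\frp^nJ_\frp$, and hence $xJ_\frp=0$. Thus $J_\frp=J_\frp^2=0$, a contradiction.
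\end{proof}

For an $\Fp$-algebra $B$ and variables $t=(t_1,\dots,t_r)$, write
\[
B\langle t\rangle=B[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p),
\]
and write $M\langle t\rangle=M\otimes_BB\langle t\rangle$ for a $B$-module $M$. The partial derivatives $\partial_{t_j}$ are well defined on $B\langle t\rangle$. We may substitute for the $t_j$ any elements of a $B$-algebra whose $p$-th powers vanish. Maps and derivations act on tuples entry by entry.

Let $\delta$ be a derivation of an $\Fp$-algebra $\Lambda$, and let $v\in\Lambda$ satisfy $v^p=0$. By the Leibniz rule, the usual truncated exponential
\[
\exp(v,\delta)\colon\Lambda\to\Lambda,\qquad f\mapsto\sum_{a=0}^{p-1}\frac{v^a\,\delta^a(f)}{a!},
\]
is a ring homomorphism. It fixes $\ker(\delta)$ and is congruent to the identity modulo $v$. No condition on $\delta^p$ is needed. This gives the following version of the method of Moser and Mather \cite{Mos,Mat} for trivializing an infinitesimally trivial family.

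\begin{lemma}\label{lem:transport}
Let $B$ be an $\Fp$-algebra, $\Lambda=B\langle z_1,\dots,z_m,t_1,\dots,t_r\rangle$ and $W\in\Lambda^n$. Suppose there are $\lambda_{kj}\in\Lambda$ with
\[
\partial_{z_k}W=\sum_{j=1}^r\lambda_{kj}\,\partial_{t_j}W\qquad(1\leq k\leq m).
\]
Then $W(z,0)=W(0,u)$ for some elements $u_1,\dots,u_r$ of the ideal $(z)\subset B\langle z\rangle$.
\end{lemma}

\begin{proof}
The $B$-derivation $\delta_k=\partial_{z_k}-\sum_j\lambda_{kj}\partial_{t_j}$ kills $W$, kills $z_l$ for $l\neq k$, and sends $z_k$ to $1$. So the $B$-algebra endomorphism $e_k=\exp(-z_k,\delta_k)$ fixes $W$, fixes $z_l$ for $l\neq k$, and sends $z_k$ to $0$. The composite $e=e_1\circ\dots\circ e_m$ therefore fixes $W$, kills every $z_k$, and induces the identity of $\Lambda/(z)$. Hence $W(z,t)=e(W)=W(0,e(t))$ with $e(t_j)\equiv t_j$ modulo $(z)$. Now set $t=0$.
\end{proof}

\section{B-Nil Formally Unramified Maps in Any Characteristic}\label{sec:unramified}

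\begin{theorem}\label{thm:unramified}
Let $\varphi\colon R\to S$ and $N\to S$ be ring maps, with $N$ Noetherian. For $\frp\in\Spec(N)$ put $S(\frp)=S\otimes_N\kappa(\frp)$. The following are equivalent:
\begin{enumerate}
\item $\varphi$ is b-nil formally unramified.
\item $\varphi$ is formally unramified, and the relative Frobenius of $R/pR\to S(\frp)$ is an epimorphism whenever $\kappa(\frp)$ has characteristic $p>0$.
\item $\varphi$ is formally unramified, and $R\to S(\frp)$ is b-nil formally unramified for all $\frp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\implies$(b): The map $S\to S(\frp)$ is an epimorphism, so $R\to S(\frp)$ is b-nil formally unramified. Hence so is $R/pR\to S(\frp)$, and Theorem \ref{thm:CDOS} applies.

(b)$\implies$(c): Let two $R$-algebra maps $S(\frp)\to A$ agree modulo a b-nil ideal $I$. If $\kappa(\frp)$ has characteristic $p>0$, then $A$ is an $R/pR$-algebra and the maps are equal by Theorem \ref{thm:CDOS}. If it has characteristic $0$, then $A$ is a $\mathbf{Q}$-algebra and $I$ is nilpotent by Lemma \ref{lem:polarization}. The maps are then equal because $R\to S(\frp)$ is formally unramified.

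(c)$\implies$(a): Let $\Delta$ be the kernel of the multiplication map $S\otimes_RS\to S$. Fix $m\geq1$ and put
\[
P=(S\otimes_RS)/\Delta^{[m]},\qquad J=\Delta/\Delta^{[m]}.
\]
Two $R$-algebra maps $S\to A$ that agree modulo an ideal $I$ with $I^{[m]}=0$ define a map $P\to A$, and they are equal if this map kills $J$. So it suffices to prove that $J=0$. Since $\Omega_{S/R}=0$, we have $J=J^2$. View $P$ as an $N$-algebra through the left tensor factor. By Lemma \ref{lem:idempotent}, we need only show that $J'=J\otimes_N\kappa(\frp)$ vanishes for each $\frp\in\Spec(N)$.

We have $P=S\oplus J$ as $N$-modules, so $J'$ is an ideal of $P'=P\otimes_N\kappa(\frp)$. Every element of $J'$ is a unit multiple of the image of an element of $J$. Thus $(J')^{[m]}=0$ and $J'=(J')^2$. Let $\iota_1,\iota_2\colon S\to P'$ come from the left and right factors. The ideal $J'$ is generated by the differences $\iota_1(s)-\iota_2(s)$, and $\iota_1$ factors through $S(\frp)$. It follows that $\iota_2$ sends $N\smallsetminus\frp$ to units and sends $\frp$ into $J'$.

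Let $\mathfrak{n}\subset J'$ be the ideal of $P'$ generated by $\iota_2(\frp)$. It is nilpotent, because $\frp$ is finitely generated. Modulo $\mathfrak{n}$, both $\iota_1$ and $\iota_2$ factor through $S(\frp)$. The resulting $R$-algebra maps $S(\frp)\to P'/\mathfrak{n}$ agree modulo the b-nil ideal $J'/\mathfrak{n}$, so they are equal by (c). Therefore $J'=\mathfrak{n}$. Being nilpotent and equal to its square, $J'$ is zero.
\end{proof}

Taking $N=\mathbf{Z}$ and $N=R$ gives the following.

\begin{corollary}\label{cor:unramified}
Let $\varphi\colon R\to S$ be a formally unramified ring map.
\begin{enumerate}
\item $\varphi$ is b-nil formally unramified if and only if the relative Frobenius of $R/pR\to S/pS$ is an epimorphism for every prime number $p$.
\item If $R$ is Noetherian, then $\varphi$ is b-nil formally unramified if and only if all its fibers $\kappa(\frp)\to S\otimes_R\kappa(\frp)$ are.\qed
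\end{enumerate}
\end{corollary}

\begin{example}
The conditions on the fibers do not by themselves force $\varphi$ to be formally unramified. Let $S=\mathbf{Z}\oplus\mathbf{Q}/\mathbf{Z}$, where the second summand is an ideal of square zero. Every fiber of $\mathbf{Z}\to S$ is an isomorphism, but the projection $S\to\mathbf{Q}/\mathbf{Z}$ is a non-zero derivation.
\end{example}

\section{Characterizing B-Nil Formally Smooth Maps}\label{sec:smooth}

Until Corollary \ref{cor:smooth}, $\varphi\colon R\to S$ is a map of $\Fp$-algebras.

A \emph{thickening} is a surjection of $R$-algebras $E\to S$ whose kernel $J$ satisfies $J^{[p]}=0$. Pulling back $A\to A/I$ along $S\to A/I$, we see that $\varphi$ is b-nil formally smooth if and only if every thickening has an $R$-algebra section. A \emph{chart} is a finitely presented $R$-algebra $U$ with an $R$-algebra map $U\to S$. The charts, with the $R$-algebra maps over $S$ as morphisms, form a filtered category with colimit $S$. A \emph{lift} of a chart $U$ to a thickening $E$ is an $R$-algebra map $U\to E$ over $S$. When the base ring varies, we speak of $R$-charts and $R$-thickenings.

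\begin{definition}
The map $\varphi$ has \emph{property (L)} if every chart has a lift to every thickening. A map of charts $U\to U'$ is \emph{stabilizing} if, for every thickening $E$, every lift $g\colon U'\to E$ and every map of charts $U\to V$, there is a lift $V\to E$ that agrees with $g$ on $U$.
\end{definition}

If $U\to U'$ is stabilizing, so is its composite with any map of charts $U'\to U''$. The existence of stabilizing maps is a Mittag-Leffler condition on the sets of lifts. We first establish it when $\Omega_{S/R}$ is free. We then build a section in countable steps, on the model of the work of Kaplansky \cite{Kap} and Raynaud--Gruson \cite{RG} on projective modules.

\begin{lemma}\label{lem:homotopy}
Assume (L), and let $U_1$ be a chart. There are a map of charts $U_1\to U'$ and an integer $m$ with the following property. For any two lifts $g,h$ of $U'$ to a thickening $E$ with kernel $J$, there are an $R$-algebra map $H\colon U_1\to E\langle z_1,\dots,z_m\rangle$ and elements $c_1,\dots,c_m\in J$ such that
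\[
H|_{z=0}=h|_{U_1}\qquad\text{and}\qquad H|_{z=c}=g|_{U_1}.
\]
\end{lemma}

\begin{proof}
Write $S=R[X]/\mathfrak{b}$ for a set of variables $X$. By (L), $U_1$ lifts to the thickening $R[X]/\mathfrak{b}^{[p]}$. As $U_1$ is finitely presented, the lift factors through a map
\[
\sigma\colon U_1\to R[X_1,\dots,X_m]/\mathfrak{a}^{[p]},
\]
where $X_1,\dots,X_m\in X$ and $\mathfrak{a}$ is a finitely generated ideal of $R[X_1,\dots,X_m]$ contained in $\mathfrak{b}$. Put $U'=R[X_1,\dots,X_m]/\mathfrak{a}$, and let $U_1\to U'$ be induced by $\sigma$.

Given $g$ and $h$, consider the map $R[X_1,\dots,X_m]\to E\langle z\rangle$ with $X_k\mapsto h(X_k)+z_k$. It sends $\mathfrak{a}$ into $(z)$, so it kills $\mathfrak{a}^{[p]}$. Let $H$ be its composite with $\sigma$, and take $c_k=g(X_k)-h(X_k)$.
\end{proof}

For an $R$-algebra $B$, let $d'\colon B\langle t\rangle\to\Omega_{B/R}\langle t\rangle$ be the map that applies $d$ to each coefficient.

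\begin{lemma}\label{lem:flow}
Assume $\Omega_{S/R}$ is free, and let $y\in S^n$. For some $r$, there are an $R$-algebra map $\tau\colon S\to S\langle t_1,\dots,t_r\rangle$ with $\tau|_{t=0}=\mathrm{id}_S$ and elements $\theta_1,\dots,\theta_r\in\Omega_{S/R}\langle t\rangle$ such that $Y=\tau(y)$ satisfies
\begin{equation}\label{eq:horizontal}
d'Y=\sum_{j=1}^r(\partial_{t_j}Y)\,\theta_j.
\end{equation}
\end{lemma}

\begin{proof}
Fix a basis of $\Omega_{S/R}$, and let $\omega_1,\dots,\omega_r$ be the basis elements that occur in $dy_1,\dots,dy_n$. Let $D_i(s)$ be the coefficient of $\omega_i$ in $ds$. Then $D_i$ is an $R$-derivation of $S$, and $dy=\sum_iD_i(y)\omega_i$. Extend $D_i$ to $S\langle t\rangle$ by $D_i(t_j)=0$, and let $\tau$ be the restriction to $S$ of $\exp(t_1,D_1)\circ\dots\circ\exp(t_r,D_r)$. Thus
\[
\tau(s)\equiv s+\sum_jD_j(s)t_j\pmod{(t)^2}.
\]

Because $d(t_j^p)=0$, we have $\Omega_{S\langle t\rangle/R}=\Omega_{S/R}\langle t\rangle\oplus\bigoplus_jS\langle t\rangle\,dt_j$, with $df=d'f+\sum_j(\partial_{t_j}f)dt_j$. Let $\tau_*\colon\Omega_{S/R}\to\Omega_{S\langle t\rangle/R}$ be induced by $\tau$, and write
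\[
\tau_*\omega_i=\eta_i+\sum_jM_{ij}\,dt_j,\qquad\eta_i\in\Omega_{S/R}\langle t\rangle,\quad M_{ij}\in S\langle t\rangle.
\]
Modulo $(t)$, the coefficient of $dt_j$ in $\tau_*(s'\,ds)$ is $s'D_j(s)$, which is the coefficient of $\omega_j$ in $s'\,ds$. By additivity, the $r\times r$ matrix $M$ is congruent to the identity modulo $(t)$, so it is invertible. Comparing components in $dY=\sum_i\tau(D_iy)\,\tau_*\omega_i$ gives
\[
d'Y=\sum_i\tau(D_iy)\,\eta_i,\qquad\partial_{t_j}Y=\sum_i\tau(D_iy)\,M_{ij}.
\]
So \eqref{eq:horizontal} holds with $\theta_j=\sum_i(M^{-1})_{ji}\,\eta_i$.
\end{proof}

\begin{proposition}\label{prop:stabilizing}
Assume that (L) holds and that $\Omega_{S/R}$ is free. Then every chart $U$ admits a stabilizing map $U\to U'$.
\end{proposition}

\begin{proof}
Let $y=(y_1,\dots,y_n)$ generate the $R$-algebra $U$. We use the same letter for an element of a chart and for its images. Apply Lemma \ref{lem:flow} to the image of $y$ in $S^n$ to obtain $\tau$, $Y$ and the $\theta_j$. The functors $B\mapsto B\langle t\rangle$ and $B\mapsto\Omega_{B/R}\langle t\rangle$ commute with filtered colimits. So there is a map of charts $U\to U_1$ such that $Y$ and the $\theta_j$ come from elements
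\[
Y\in U_1\langle t\rangle^n,\qquad\theta_j\in\Omega_{U_1/R}\langle t\rangle
\]
which satisfy \eqref{eq:horizontal} and $Y(0)=y$ over $U_1$. Let $U_1\to U'$ be given by Lemma \ref{lem:homotopy}. We show that $U\to U'$ is stabilizing.

Let $E$ be a thickening with kernel $J$, let $g\colon U'\to E$ be a lift, and let $U\to V$ be a map of charts. Since $V$ is finitely presented, the composite $V\to S\xrightarrow{\tau}S\langle t\rangle$ factors through an $R$-algebra map
\[
\tau'\colon V\to V'\langle t\rangle
\]
for some map of charts $U'\to V'$. The tuples $\tau'(y)$ and $Y$ have the same image in $S\langle t\rangle^n$. After enlarging $V'$, we may therefore assume $\tau'(y)=Y$ in $V'\langle t\rangle^n$. By (L), choose a lift $h\colon V'\to E$. Lemma \ref{lem:homotopy}, applied to $g$ and $h|_{U'}$, provides $H\colon U_1\to E\langle z\rangle$ and $c_1,\dots,c_m\in J$.

Let $W\in E\langle z,t\rangle^n$ be obtained by applying $H$ to the coefficients of $Y$. Then
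\[
W(z,0)=H(y),\qquad W(0,t)=h(Y)(t),
\]
where $h$ is also applied to coefficients. For each $k$, the map $\partial_{z_k}\circ H$ is an $R$-derivation from $U_1$ to $E\langle z\rangle$, viewed as a $U_1$-module through $H$. It induces a $U_1\langle t\rangle$-linear map $\ell_k\colon\Omega_{U_1/R}\langle t\rangle\to E\langle z,t\rangle$. Applying $\ell_k$ to \eqref{eq:horizontal} gives
\[
\partial_{z_k}W=\sum_j\ell_k(\theta_j)\,\partial_{t_j}W.
\]
By Lemma \ref{lem:transport}, $H(y)=h(Y)(u)$ for some $u_j\in(z)\subset E\langle z\rangle$. Substituting $z=c$ yields
\[
g(y)=h(Y)(v),\qquad\text{where }v_j=u_j(c)\in J.
\]

Now consider the composite
\[
V\xrightarrow{\ \tau'\ }V'\langle t\rangle\xrightarrow{\ h\ }E\langle t\rangle\xrightarrow{\ t\mapsto v\ }E.
\]
It is a lift of $V$, because the $v_j$ lie in $J$ and $\tau|_{t=0}=\mathrm{id}_S$. It sends $y$ to $h(Y)(v)=g(y)$, so it agrees with $g$ on $U$.
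\end{proof}

For an $R$-algebra $T$ over $S$, let $S\,dT\subset\Omega_{S/R}$ be the submodule generated by the differentials of the elements in the image of $T$. Thus $\Omega_{S/T}=\Omega_{S/R}/S\,dT$.

\begin{lemma}\label{lem:countable}
Assume that (L) holds and that $\Omega_{S/R}$ is free with basis $\mathcal{B}$. Let $E$ be a thickening and $s\in S$. There is an $R$-subalgebra $T\subset E$ whose image in $S$ contains $s$ and such that:
\begin{enumerate}
\item $T\to S$ has property (L).
\item $S\,dT$ is generated by a subset of $\mathcal{B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_0=R[X]$, with $X\mapsto s$. Given a chart $U_n$, the module $S\,dU_n$ is finitely generated, so only finitely many elements of $\mathcal{B}$ occur in its members. By Proposition \ref{prop:stabilizing}, we can choose a stabilizing map $U_n\to U_{n+1}$ such that these elements of $\mathcal{B}$ lie in $S\,dU_{n+1}$.

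Choose a lift $g_1\colon U_1\to E$. Given a lift $g_{n+1}$ of $U_{n+1}$, the stabilizing property provides a lift $g_{n+2}$ of $U_{n+2}$ that agrees with $g_{n+1}$ on $U_n$. The maps $g_{n+1}|_{U_n}$ are then compatible and define a map $\operatorname{colim}_nU_n\to E$ over $S$. Let $T$ be its image. By construction, the image of $T$ in $S$ contains $s$, and (b) holds.

To prove (a), let $V$ be a $T$-chart and $E'$ a $T$-thickening. Lifting the finitely many coefficients in a presentation of $V$, we can write $V=T\otimes_{U_n}V_0$ for some $n$ and some finitely presented $U_n$-algebra $V_0$. Then $U_n\to V_0$ is a map of $R$-charts, and $U_{n+1}\to T\to E'$ is a lift of $U_{n+1}$ to the $R$-thickening $E'$. Since $U_n\to U_{n+1}$ is stabilizing, there is a lift $V_0\to E'$ that is a map of $U_n$-algebras. It extends to a $T$-algebra lift $V\to E'$.
\end{proof}

For a family $\mathbf{s}=(s_i)$ of elements of $S$, put
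\[
C_{\mathbf{s}}=S^{(p)}[Z_i]/(Z_i^p-1\otimes s_i),
\]
and map $C_{\mathbf{s}}$ to $S$ by $F_\varphi$ and $Z_i\mapsto s_i$. Recall that $F_\varphi$ is \emph{ind-standard} if these maps present $S$ as the colimit of a filtered system of $S^{(p)}$-algebras $C_{\mathbf{s}}$ with $\mathbf{s}$ finite. The transition maps may be any $S^{(p)}$-algebra maps over $S$.

\begin{theorem}\label{thm:smooth}
For a map $\varphi\colon R\to S$ of $\Fp$-algebras, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is b-nil formally smooth.
\item $\Omega_{S/R}$ is projective and $F_\varphi$ is ind-standard.
\item $\Omega_{S/R}$ is projective and $\varphi$ has property (L).
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\implies$(b): The module $\Omega_{S/R}$ is projective by Theorem \ref{thm:quoted}. Following \cite[Theorem 1.4]{DO}, let $\pi\colon C\to S$ be the algebra $C_{\mathbf{s}}$ for the family of all elements of $S$. We have $c^p=1\otimes\pi(c)$ for all $c\in C$, since both sides are ring homomorphisms in $c$ that agree on generators. So $C$ is a thickening and has an $R$-algebra section $\sigma$. This section is $S^{(p)}$-linear, as $\sigma(rs^p)=r\sigma(s)^p=r\otimes s$.

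Composing with $\sigma$, we see that every map from a finitely presented $S^{(p)}$-algebra to $S$ factors through $C$, and hence through some $C_{\mathbf{s}}$ with $\mathbf{s}$ finite. These $C_{\mathbf{s}}$ therefore form a cofinal full subcategory of the filtered category of finitely presented $S^{(p)}$-algebras over $S$. This subcategory is filtered and has colimit $S$.

(b)$\implies$(c): Let $E$ be a thickening, and let $\tilde s\in E$ denote a preimage of $s\in S$. The element $\tilde s^p$ depends only on $s$, and $r\otimes s\mapsto r\tilde s^p$ defines an $R$-algebra map $S^{(p)}\to E$. Sending $Z_i$ to $\tilde s_i$ extends it to a map $C_{\mathbf{s}}\to E$ over $S$. By (b), every chart factors through some $C_{\mathbf{s}}$, so every chart lifts to $E$.

(c)$\implies$(a): Suppose first that $\Omega_{S/R}$ is free with basis $\mathcal{B}$, and let $E$ be a thickening. Let $\Sigma$ be the set of $R$-subalgebras $T\subset E$ that satisfy (a) and (b) of Lemma \ref{lem:countable}. It is non-empty by that lemma. The union $T$ of a non-empty chain $(T_\alpha)$ in $\Sigma$ lies in $\Sigma$. Indeed, the condition on $S\,dT$ is clear, every $T$-chart is the base change of a $T_\alpha$-chart for some $\alpha$, and every $T$-thickening is a $T_\alpha$-thickening. By Zorn's lemma, $\Sigma$ has a maximal element $T$.

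We claim that $T\to S$ is bijective. The module $\Omega_{S/T}$ is free on the elements of $\mathcal{B}$ that do not lie in $S\,dT$. Given $s\in S$, apply Lemma \ref{lem:countable} to the map $T\to S$, this basis, and the $T$-thickening $E$. We get a ring $T\subset T'\subset E$ with $T'\in\Sigma$ whose image contains $s$. By maximality $T'=T$, so $T\to S$ is surjective. If $f$ lies in its kernel, then $T/(f)$ is a $T$-chart. By (L) there is a $T$-algebra map $T/(f)\to E$, which forces $f=0$. The claim follows, and $S\cong T\subset E$ is the desired section.

Now let $\Omega_{S/R}$ be projective. By the Eilenberg swindle, $\Omega_{S/R}\oplus S^{\oplus X}$ is free for some set $X$. So $\Omega_{S[X]/R}$ is free, where $S[X]$ is the polynomial ring on $X$. The map $R\to S[X]$ has property (L). To see this, note that each of its charts factors through $U[X_1,\dots,X_n]$ for a chart $U$ of $S$. In a thickening of $S[X]$, the preimage of $S$ is a thickening of $S$, so $U$ lifts, and the variables can be lifted arbitrarily. By the free case, $S[X]$ is b-nil formally smooth over $R$. Hence so is its retract $S$.
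\end{proof}

\begin{corollary}\label{cor:smooth}
Let $\varphi\colon R\to S$ be an arbitrary ring map.
\begin{enumerate}
\item $\varphi$ is b-nil formally smooth if and only if it is formally smooth and the relative Frobenius of $R/pR\to S/pS$ is ind-standard for every prime number $p$.
\item If $\varphi$ is ind-smooth, then it is b-nil formally smooth if and only if $\Omega_{S/R}$ is projective.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) combines Proposition \ref{prop:mod-p} with Theorems \ref{thm:quoted}(a) and \ref{thm:smooth}. By the same results, (b) will follow once we show that an ind-smooth map of $\Fp$-algebras has property (L). Every chart maps to a smooth chart $U$. Let $E$ be a thickening with kernel $J$. As $U$ is finitely presented, $U\to E/J$ factors through $E/J_0$ for a finitely generated ideal $J_0\subset J$. This ideal is nilpotent, so $U\to E/J_0$ lifts to $E$.
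\end{proof}

\section{The Lifting Properties for Noetherian Rings}\label{sec:noetherian}

\begin{theorem}\label{thm:noetherian}
Let $\varphi\colon R\to S$ be a ring map with $S$ Noetherian.
\begin{enumerate}
\item $\varphi$ is formally unramified if and only if it is b-nil formally unramified. For $\Fp$-algebras, this holds if and only if $F_\varphi$ is an epimorphism.
\item If $R$ is also Noetherian, then $\varphi$ is formally smooth (resp.\ \'etale) if and only if it is b-nil formally smooth (resp.\ \'etale).
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose $\Omega_{S/R}=0$. We verify condition (b) of Theorem \ref{thm:unramified} for $N=S$. Let $L$ be a residue field of $S$ of characteristic $p>0$. The ring $R[L^p]$ lies between $L^p$ and $L$, so it is a field, and $\Omega_{L/R[L^p]}=\Omega_{L/R}=0$. The differentials of a $p$-basis of a field extension form a basis of its module of differentials \cite[Tag 07P2]{Stacks}. Hence $L=R[L^p]$, that is, the relative Frobenius of $R/pR\to L$ is surjective. So $\varphi$ is b-nil formally unramified. The converse is clear, and the last assertion follows from Theorem \ref{thm:CDOS}.

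(b) If $\varphi$ is formally smooth, then it is ind-smooth and $\Omega_{S/R}$ is projective by Theorem \ref{thm:quoted}. Now apply Corollary \ref{cor:smooth}(b). The \'etale case follows from this and (a).
\end{proof}

By the theorem of Radu and Andr\'e (see \cite[Theorem 10.1]{MP}), a regular map of Noetherian $\Fp$-algebras has flat relative Frobenius. For formally smooth maps we obtain more, with no $F$-finiteness hypothesis.

\begin{corollary}\label{cor:projective}
If $R\to S$ is a formally smooth map of Noetherian $\Fp$-algebras, then $S$ is a projective $S^{(p)}$-module.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:noetherian} and the first part of the proof of Theorem \ref{thm:smooth}, $S$ is an $S^{(p)}$-algebra retract of some $C_{\mathbf{s}}$. The latter is free over $S^{(p)}$.
\end{proof}

We also obtain a correct form of Fogarty's statement under his original hypothesis.

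\begin{corollary}\label{cor:fogarty}
Let $R\to S$ be a map of $\Fp$-algebras with $S$ Noetherian.
\begin{enumerate}
\item The differentials of a family $(s_i)$ in $S$ generate $\Omega_{S/R}$ if and only if the inclusion $R[S^p][s_i]\subset S$ is an epimorphism.
\item $\Omega_{S/R}$ is finitely generated if and only if $S\otimes_{S^{(p)}}S$ is a finite $S$-module.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{thm:noetherian}(a) to $R[s_i]\to S$. For (b), let $J$ be the kernel of $S\otimes_{S^{(p)}}S\to S$. It is a direct summand as an $S$-module and $J/J^2=\Omega_{S/R}$, which gives one implication. Conversely, let $ds_1,\dots,ds_n$ generate $\Omega_{S/R}$. By (a) we have $S\otimes_{R[S^p][s_i]}S=S$, so the elements $s_i\otimes1-1\otimes s_i$ generate the ideal $J$. Their $p$-th powers vanish, so $J$ is nilpotent. Since each $J^k/J^{k+1}$ is a finite $S$-module, so is $S\otimes_{S^{(p)}}S$.
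\end{proof}

\begin{remark}
None of the Noetherian hypotheses in Theorem \ref{thm:noetherian} can be dropped. Over a field, there are formally unramified algebras that are not b-nil formally unramified \cite[Section 7]{CDOS}, and formally \'etale algebras that are not b-nil formally smooth \cite[Introduction]{DO}. For the hypothesis on $R$ in (b), take the local ring $(B,\m)$ of the next section, in which $\m=\m^2\neq0$ and $\m^{[p]}=0$. The map $B\to B/\m=\Fp$ is formally \'etale, and it is itself a $B$-thickening without a section.
\end{remark}

\section{A Discrete Valuation Ring with Epimorphic but not Finite Relative Frobenius}\label{sec:dvr}

Let $p$ be any prime, and let $k_0$ be the perfect closure of the rational function field $\Fp(w_0,w_1,w_2,\dots)$. With further variables $t,x_1,x_2,\dots$, put
\[
k=k_0(x_1,x_2,\dots),\qquad S=k[t]_{(t)},\qquad L=k(t).
\]
Thus $S$ is an excellent discrete valuation ring with fraction field $L$. Consider its elements
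\[
a_0=w_0+t,\qquad a_n=w_n+tx_n,\qquad b_n=x_n-t\,x_{2n}x_{2n+1}\qquad(n\geq1).
\]
Their residues $w_0,w_n,x_n\in k$ are algebraically independent over $\Fp$. So every non-zero polynomial in these elements with coefficients in $\Fp$ is a unit of $S$, and $S$ contains the field
\[
K=\Fp(a_0,a_1,a_2,\dots,b_1,b_2,\dots).
\]

\begin{claim}\label{claim:omega}
$\Omega_{S/K}=0$.
\end{claim}

\begin{proof}[Proof of claim]
Since $k_0$ is perfect, $d$ vanishes on $k_0$, and $\Omega_{S/K}$ is generated by $dt$ and the $dx_n$. From $da_0=0$ we get $dt=0$. From $da_n=0$ we then get $t\,dx_n=0$ for all $n\geq1$. Finally, $db_n=0$ gives
\[
dx_n=x_{2n}\cdot t\,dx_{2n+1}+x_{2n+1}\cdot t\,dx_{2n}=0.\qedhere
\]
\end{proof}

The elements $tx_{2n}x_{2n+1}$ play the role of the triple products in the non-Noetherian example of \cite[Section 6]{CDOS}. To bound $K[S^p]$, we define a subring of $S$ by an integrality condition on an infinitesimal deformation of $L$. Ferrand and Raynaud \cite{FR} construct subrings in this way from a derivation. Here Claim \ref{claim:omega} leads us to deform along an ideal that is b-nil but not nilpotent.

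\begin{claim}\label{claim:proper}
$x_1\notin K[S^p]$.
\end{claim}

\begin{proof}[Proof of claim]
For $l\geq0$, let $B_l=\Fp\langle\epsilon_n: 2^l\leq n<2^{l+1}\rangle$. Let $B$ be the colimit of the $B_l$ along the maps $\epsilon_n\mapsto\epsilon_{2n}\epsilon_{2n+1}$, and let $\m\subset B$ be the ideal generated by all the $\epsilon_n$. The image of $\epsilon_1$ in $B_l$ is the product of all the variables of $B_l$, which is non-zero. Hence, in $B$,
\[
\epsilon_1\neq0,\qquad\epsilon_n=\epsilon_{2n}\epsilon_{2n+1},\qquad\m^{[p]}=0.
\]

All tensor products below are over $\Fp$. Define a $k_0(t)$-algebra map
\[
\rho\colon k_0(t)[x_1,x_2,\dots]\to L\otimes B,\qquad x_n\mapsto x_n+t^{-1}\epsilon_n.
\]
We have $\rho(f)\equiv f$ modulo $L\otimes\m$, and therefore $\rho(f)^p=f^p$. So $\rho$ sends non-zero polynomials to units. It extends to a ring map $\rho\colon L\to L\otimes B$ that fixes $L^p$. Consider the subring
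\[
A=\{s\in S:\rho(s)\in S\otimes B\}.
\]
It contains $S^p$, hence $k_0$, and it contains $t$. Moreover $\rho(tx_n)=tx_n+\epsilon_n$, and
\begin{align*}
\rho(b_n)&=b_n-x_{2n}\epsilon_{2n+1}-x_{2n+1}\epsilon_{2n}+t^{-1}(\epsilon_n-\epsilon_{2n}\epsilon_{2n+1})\\
&=b_n-x_{2n}\epsilon_{2n+1}-x_{2n+1}\epsilon_{2n}.
\end{align*}
Thus $A$ contains all the $a_n$ and $b_n$. If $f\in A$ is a unit of $S$, then $f^{-1}=f^{p-1}(f^{-1})^p\in A$. It follows that $K[S^p]\subset A$. On the other hand, $x_1\notin A$, because $t^{-1}\otimes\epsilon_1$ is non-zero in $(L/S)\otimes B$.
\end{proof}

\begin{theorem}\label{thm:dvr}
The map $K\to S$ is b-nil formally unramified. Its relative Frobenius is an epimorphism, but it is neither surjective nor finite.
\end{theorem}

\begin{proof}
By Claim \ref{claim:omega} and Theorem \ref{thm:noetherian}(a), $K\to S$ is b-nil formally unramified and $F_{S/K}$ is an epimorphism. It is not surjective by Claim \ref{claim:proper}. Finite epimorphisms are surjective \cite[Section 3]{CDOS}, so it is not finite.
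\end{proof}

\begin{remark}
Here $\Omega_{S/K}$ is finitely generated while $S$ is not finite over $K[S^p]$, contrary to \cite[Proposition 1]{Fog}. The empty set is a differential basis of $S$ over $K$ but not a $p$-basis, contrary to \cite[Theorem 1]{Tyc}. Likewise, the surjectivity assertion of \cite[Proposition 5.1]{CDOS} fails if one assumes that $R$ and $S$, in place of $R[S^p]$, are Noetherian. The example has the least possible dimension, since an integral epimorphism with Artinian target is surjective \cite[Section 3]{CDOS}.
\end{remark}

\section{A Ring with Free Frobenius that is not Formally Smooth}\label{sec:free}

If $R\to S$ is a b-nil formally smooth map of $\Fp$-algebras, then $S$ is projective over $S^{(p)}$ \cite[Theorem 1.4]{DO}. We show that the converse fails, even for ind-smooth maps. Inside $\Fp[y,x_1^{\pm1},x_2^{\pm1},\dots]$, put
\[
y_n=\frac{y}{x_1\cdots x_n},\qquad S_n=\Fp[x_1,\dots,x_n,y_n]\qquad(n\geq0).
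\]
Each $S_n$ is a polynomial ring, and $S_{n-1}\subset S_n$ because $y_{n-1}=x_ny_n$. Let $S=\bigcup_nS_n$.

\begin{proposition}
The ring $S$ is ind-smooth over $\Fp$ and free over $S^p$, but it is not formally smooth over $\Fp$.
\end{proposition}

\begin{proof}
An $\Fp$-basis of $S$ consists of the monomials $y^b\prod_ix_i^{a_i}$ with almost all $a_i$ zero, $b\geq0$, and $a_i+b\geq0$ for all $i$. Call such a monomial \emph{reduced} if $b<p$ and $a_i+b<p$ for all $i$. Dividing $b$ and each $a_i+b$ by $p$ with remainder writes every basis monomial uniquely as a reduced monomial times the $p$-th power of a basis monomial. (If $a_i=0$, then $x_i$ has exponent $0$ in both factors.) So the reduced monomials form a basis of $S$ over $S^p$.

Define $S\to\Fp[x]$ by $x_n\mapsto x$ and $y_n\mapsto0$. Then $\Omega_{S/\Fp}\otimes_S\Fp[x]$ is the colimit of the free modules on $dx_1,\dots,dx_n,dy_n$ along the maps $dx_i\mapsto dx_i$ and $dy_{n-1}\mapsto x\,dy_n$. It has $\Fp[x,x^{-1}]$ as a direct summand, so it is not projective over $\Fp[x]$. Hence $\Omega_{S/\Fp}$ is not projective, and $S$ is not formally smooth.
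\end{proof}

\begin{remark}
We do not know whether projectivity of $\Omega_{S/R}$ over $S$ and of $S$ over $S^{(p)}$ together imply b-nil formal smoothness. By Theorem \ref{thm:smooth}, this amounts to asking whether they imply property (L).
\end{remark}

\end{document}
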